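\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Spectral gaps and supports of finite measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{uncertainty principle, spectral gaps, thick sets, almost periodicity}
\subjclass[2020]{Primary: 42A38; Secondary: 42A75, 42B10}

\begin{abstract}
The Fourier transform of a nonzero integrable function with support of
finite measure cannot vanish on a periodic family of intervals. We study
what happens when periodicity is dropped. It is proved that the statement
remains true for all almost periodic families of gaps, in every dimension:
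the spectrum of such a function is dense in the Bohr topology. In the
opposite direction, we give an arithmetic condition on a prescribed set
under which every Schwartz function can be changed on a set of arbitrarily
small measure so that its spectrum moves into that set. For random
perturbations of a lattice or of a Beatty sequence, the two results
locate the exact size of perturbation at which the uncertainty principle
breaks down.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec-intro}

For $a\in\R^d$, write $e_a(x)=e^{2\pi i a\cdot x}$. The Fourier transform
of $f\in L^1(\R^d)$ is $\widehat f(\xi)=\int f e_{-\xi}$. The
{\em support} of $f$ is the set $S(f)=\{x: f(x)\neq 0\}$, and its
{\em spectrum} is $S(\widehat f)$. No closures are taken. Lebesgue measure
is denoted by $|\cdot|$.

A subset of $\R^d$ is {\em relatively dense} if, for some $L$, it meets
every cube of side $L$. A measurable set $B$ is {\em thick} if there are
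$L,\gamma>0$ such that $|B\cap C|\geq\gamma$ for every cube $C$ of side $L$.
All cubes have sides parallel to the axes. We call a set $G\subset\R^d$
{\em annihilating} if the only $f\in L^1(\R^d)$ that satisfies
\begin{enumerate}
\item $|S(f)|<\infty$, and
\item $\widehat f=0$ on $G$
\end{enumerate}
is the zero function. A function in $L^p$, $p\geq1$, with support of finite
measure is integrable, so the definition covers these spaces as well.

Two classical forms of the uncertainty principle lie behind this notion;
see \cite{hj} for both. Benedicks \cite{ben} and Amrein and Berthier
\cite{ab} proved that the complement of a set of finite measure is
annihilating. The theorem of Logvinenko and Sereda \cite{ls} asks much less
of the zero set of $\widehat f$, but needs the support to be bounded. It
states that for every thick set $B$ and every $R>0$ there is $\kappa>0$ with
\begin{equation}
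\label{eq-ls}
\|\widehat h\|_{L^2(B)}\geq\kappa\|h\|_2
\quad\text{for all $h\in L^2(\R^d)$ vanishing for $|x|>R$.}
\end{equation}

Unbounded supports of finite measure behave quite differently from bounded
ones. Kargaev \cite{kar} found a set of finite measure whose indicator
function has a spectral gap, and Nazarov and Olevskii \cite{no} found one
whose spectrum has density zero. The latter construction places the spectrum
in a union of intervals whose lengths tend to infinity, so the gaps that it
guarantees do not form a thick set.

On the other hand, the periodization argument of Benedicks shows that $I+\Z$
is annihilating for every open interval $I\neq\emptyset$. Indeed, if
$|S(f)|<\infty$ and $\widehat f=0$ on $I+\Z$, then for almost every $x$ the
sum $\sum_n f(x+n)e^{-2\pi i nt}$ is a trigonometric polynomial in $t$ that
vanishes on $I$. Periodic gaps play a similar role in the uniqueness theorems
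of Olevskii and Ulanovskii \cite{ou} and of Amit and Olevskii \cite{ao}.
Periodization depends on the gaps being exactly periodic, which raises the
following question.

\begin{problem}
\label{prob-thick}
Is every thick set annihilating? In particular, does a periodic family of
intervals remain annihilating when its members are moved by bounded amounts,
for instance at random?
\end{problem}

Between periodic and arbitrary families lie the almost periodic ones, such as
intervals centred at the points of a quasicrystal. They are described by the
following standard definition.

\begin{defn}
For $x_1,\dots,x_r\in\R^d$ and $\varepsilon>0$, put
\[
U(x_1,\dots,x_r;\varepsilon)=
\{\xi\in\R^d:\dist(x_i\cdot\xi,\Z)<\varepsilon\text{ for }1\leq i\leq r\}.
\]
A set is {\em Bohr open} if it is a union of translates of such sets.
\end{defn}

A nonempty Bohr open set is thick, but it need not contain any nonempty
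periodic open set.

\begin{problem}
\label{prob-bohr}
Is every nonempty Bohr open set annihilating?
\end{problem}

In Section~\ref{sec-gaps} we prove a correction theorem for prescribed
spectra, which yields a negative answer to Problem~\ref{prob-thick}, and we
answer Problem~\ref{prob-bohr} affirmatively in every dimension. The second
result is proved in a stronger form: a set is annihilating as soon as it
contains the translates of one thick set by a family of vectors of positive
density.

In Section~\ref{sec-random} we combine the two results. Gaps of length $2a$
are centred at the points of a lattice or a Beatty sequence, and are then
moved independently by amounts uniformly distributed in $[-b,b]$. The
resulting set is annihilating when $b<a$, and almost surely is not when $b>a$.
We do not obtain a description of all annihilating sets.

\section{Prescribed spectral gaps}
\label{sec-gaps}

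\subsection{A negative result}
\label{subsec-negative}

In this subsection $d=1$.

\begin{defn}
\label{def-rich}
A set $Q\subset\R$ is {\em rich} if there is $\delta>0$ with the following
property. For every $\xi\in\delta\Z$ and every positive integer $K$, there is
a real number $N\geq\delta$ such that
\[
\xi+kN+[-\delta,\delta]\subset Q
\qquad\text{for all integers $k$ with }0<|k|\leq K.
\]
\end{defn}

The centre $\xi$ of the progression is not required to lie in $Q$, and no
upper bound is imposed on $N$. We shall see in Section~\ref{sec-random} that
the complement of a rich set can be thick.

\begin{thm}
\label{thm-correction}
Let $Q\subset\R$ be rich. For every Schwartz function $g$ and every
$\varepsilon>0$ there is a bounded continuous function $f\in L^1(\R)$ such that
\[
|\{x:f(x)\neq g(x)\}|<\varepsilon
\qquad\text{and}\qquad
\widehat f=0\text{ on }\R\setminus Q.
\]
In particular, $\R\setminus Q$ is not annihilating.
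\end{thm}

The proof is by successive corrections with trains of narrow pulses. This
device goes back to Menshov's correction theorem, and successive corrections
also underlie the examples in \cite{kar,no}. Here we have only intervals of a
fixed length in which to place the spectrum. We therefore split the error at
each stage into time-frequency atoms, and give every atom a pulse train with
its own period.

\begin{proof}
The last assertion follows from the first. Take a nonzero
$g\in C_c^\infty(\R)$ and $\varepsilon=|S(g)|$; then $f\neq0$ and
$|S(f)|<2\varepsilon$.

After a dilation we may assume that $\delta=1$. The letter $C$ will denote
constants that depend only on the auxiliary functions $\varphi,\psi,\chi$
fixed below.

\medskip
\noindent{\bf The atoms.}
We use the expansion of Daubechies, Grossmann and Meyer \cite{dgm}. Fix a
Schwartz function $\varphi$ such that $\widehat\varphi$ is real, vanishes
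outside $[-1,1]$, and satisfies $\sum_{\xi\in\Z}\widehat\varphi(t-\xi)^2=1$.
An {\em atom} is one of the functions
\[
w(x)=\varphi(x-j/2)\,e_\xi(x),\qquad j,\xi\in\Z.
\]
For a Schwartz function $h$, put
\[
[h]=\sum_w|\langle h,w\rangle|^{1/4},\qquad
s(h)=\max_{0\leq i\leq 8}\ \sup_x\,(1+|x|)^{10}|h^{(i)}(x)|,
\]
where the sum is over all atoms. Integration by parts gives
\[
|\langle e_\lambda h(\cdot-y),w\rangle|\leq
C\,s(h)\,(1+|j/2-y|)^{-8}(1+|\xi-\lambda|)^{-8}
\]
for all real $y$ and $\lambda$. Consequently,
\begin{equation}
\label{eq-shift}
[\,e_\lambda h(\cdot-y)\,]\leq C\,s(h)^{1/4}.
\end{equation}
In particular $[h]$ is finite, and $[w]\leq C$ for every atom. We also have
$[ch]=|c|^{1/4}[h]$, and $[\sum h_i]\leq\sum[h_i]$ for every series that
converges in $L^2$.

Expand $\widehat h\,\widehat\varphi(\cdot-\xi)$ in a Fourier series on
$[\xi-1,\xi+1]$, multiply by $\widehat\varphi(\cdot-\xi)$, and sum over
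$\xi\in\Z$. This gives
\begin{equation}
\label{eq-frame}
h=\tfrac12\sum_w\langle h,w\rangle\,w .
\end{equation}
The series converges absolutely in $L^1$ and in $L^2$, and
\begin{equation}
\label{eq-l1}
\|h\|_1\leq C[h]^4 .
\end{equation}

\medskip
\noindent{\bf Correction of one atom.}
We claim that for every atom $w$ and every positive integer $M$ there are
Schwartz functions $u,v,r$ with $w=u+v+r$ and
\begin{equation}
\label{eq-atom}
|S(u)|\leq\frac4M,\qquad \|u\|_\infty\leq CM^2,\qquad
S(\widehat v)\subset Q,\qquad [r]\leq\frac CM .
\end{equation}

Fix a smooth $\psi\geq0$ that vanishes outside $[-1/2,1/2]$ and has
integral $1$. Fix also a smooth $\chi$ that equals $1$ on $[-1/2,1/2]$ and
vanishes outside $[-1,1]$. Let $w(x)=\varphi(x-j/2)e_\xi(x)$, and let $N\geq1$
be given by Definition~\ref{def-rich} for this $\xi$ and $K=M^3$. Define
\begin{align*}
P(x)&=M^2\sum_{n\in\Z}\psi\big(M^2(Nx-n)\big)
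     =\sum_{k\in\Z}\widehat\psi(k/M^2)\,e_{kN}(x),\\
P_K(x)&=\sum_{|k|\leq K}\widehat\psi(k/M^2)\,e_{kN}(x),\qquad
\chi_M(x)=\chi\Big(\frac{x-j/2}{M}\Big),
\end{align*}
and put
\[
u=w\chi_MP,\qquad v=w(1-P_K),\qquad
r=w(1-\chi_M)P_K-w\chi_M(P-P_K).
\]
These three functions add up to $w$.

The support of $P$ lies in intervals of length $1/(NM^2)$ centred at the
points $n/N$. At most $2MN+2$ of them meet the support of $\chi_M$. Hence
$|S(u)|\leq4/M$. The bound on $\|u\|_\infty$ holds because $0\leq P\leq CM^2$.
Since $\widehat\psi(0)=1$, the polynomial $1-P_K$ has no constant term. Thus
the spectrum of $v$ lies in the intervals $\xi+kN+[-1,1]$ with $0<|k|\leq K$,
and so in $Q$.

As $\varphi$ is a Schwartz function,
\[
s\big(\varphi\,(1-\chi(\cdot/M))\big)\leq CM^{-16},\qquad
s\big(\varphi\,\chi(\cdot/M)\big)\leq C .
\]
Moreover $|\widehat\psi(t)|\leq\min(1,C|t|^{-16})$. Applying \eqref{eq-shift}
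to each frequency in $r$, we get
\[
[r]\leq C(2M^3+1)M^{-4}+C\sum_{|k|>M^3}(M^2/k)^4\leq \frac CM .
\]
This proves \eqref{eq-atom}. Fix $M_0\geq1$ such that $[r]\leq1/4$ whenever
$M\geq M_0$.

\medskip
\noindent{\bf The iteration.}
We may assume that $g\neq0$. Choose $L\geq M_0[g]$ with $8[g]/L<\varepsilon$.
Starting from $g_0=g$, we construct Schwartz functions $g_n$ with
$[g_n]\leq2^{-n}[g]$.

Given $g_n$, write $g_n=\sum_w c_w w$ as in \eqref{eq-frame}, so that
$\sum_w|c_w|^{1/4}\leq[g_n]$. Choose a finite set $W$ of atoms with nonzero
coefficients such that
\[
\Big[\sum_{w\notin W}c_w w\Big]\leq\tfrac14[g_n].
\]
For $w\in W$, let $M_w=\lceil L|c_w|^{-1/4}\rceil$. Since
$|c_w|^{1/4}\leq[g]$, we have
\[
M_0\leq M_w\leq2L|c_w|^{-1/4}.
\]
Decompose $w=u_w+v_w+r_w$ as in \eqref{eq-atom} with $M=M_w$, and put
\[
U_n=\sum_{w\in W}c_wu_w,\qquad V_n=\sum_{w\in W}c_wv_w,\qquad
g_{n+1}=g_n-U_n-V_n .
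\]
Then $g_{n+1}=\sum_{w\in W}c_wr_w+\sum_{w\notin W}c_w w$, and therefore
$[g_{n+1}]\leq\frac12[g_n]$. The spectrum of $V_n$ lies in $Q$, while
\[
|S(U_n)|\leq\frac4L\sum_w|c_w|^{1/4}\leq\frac{4[g_n]}L,\qquad
\|U_n\|_\infty\leq CL^2\sum_w|c_w|^{1/2}\leq CL^2[g_n]^2 .
\]

The series $\sum_n U_n$ thus converges uniformly, and all its terms vanish
outside one set of measure at most $8[g]/L<\varepsilon$. So it also converges
in $L^1$. The function $f=g-\sum_nU_n$ is bounded, continuous and integrable,
and differs from $g$ on a set of measure less than $\varepsilon$. Finally,
\[
g-\sum_{m<n}U_m=g_n+\sum_{m<n}V_m ,
\]
and $\|g_n\|_1\to0$ by \eqref{eq-l1}. Hence $f$ is an $L^1$ limit of functions
with spectrum in $Q$, and $\widehat f$ vanishes on $\R\setminus Q$.
\end{proof}

\begin{rem}
The function $g-f$ is supported on a set of measure less than $\varepsilon$,
and its Fourier transform agrees with $\widehat g$ outside $Q$. Thus arbitrary
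Schwartz data on the gaps can be interpolated by transforms of functions with
arbitrarily small support.
\end{rem}

\subsection{A positive result}
\label{subsec-positive}

Now $d$ is arbitrary. Call $A\subset\R^d$ {\em separated} if its points are at
distance at least $1$ from each other. Such a set has {\em uniform density
zero} if the largest number of its points in a cube of side $T$ is $o(T^d)$ as
$T\to\infty$.

\begin{thm}
\label{thm-density}
Let $f\in L^1(\R^d)$ be nonzero, with $|S(f)|<\infty$. Let $B$ be thick and
let $A$ be separated. If $\widehat f$ vanishes on $A+B$, then $A$ has uniform
density zero.
\end{thm}

One cannot simply truncate $f$ and apply \eqref{eq-ls}, since $\kappa$ may
tend to zero much faster than the norm of the discarded tail. Instead we count
dimensions, in the spirit of Landau's density theorems \cite{lan}. Multiplying
$f$ by trigonometric polynomials gives a large space of functions whose
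transforms vanish on $B$. We remove the tail by imposing linear conditions on
the polynomial. The number of conditions is governed by the measure of the
support of the tail, and can be kept small however small $\kappa$ is.

\begin{lem}
\label{lem-singular}
Let $Y$ be a linear map from a finite dimensional Hilbert space to a Hilbert
space, and let $\theta>0$. There is a subspace of codimension at most
\[
\min\big(\|Y\|_{\mathrm{HS}}^2/\theta^2,\ \|Y\|_{\mathrm{tr}}/\theta\big)
\]
on which $\|Yc\|\leq\theta\|c\|$. Here $\|\cdot\|_{\mathrm{HS}}$ and
$\|\cdot\|_{\mathrm{tr}}$ are the Hilbert--Schmidt and trace norms.
\end{lem}

\begin{proof}
Each of the two quantities bounds the number of singular values of $Y$ that
exceed $\theta$. Take the span of the eigenvectors of $Y^*Y$ that belong to
the other singular values.
\end{proof}

For a finite set $F\subset\R^d$ and $c\in\ell^2(F)$, write
$p_c=\sum_{a\in F}c_ae_{-a}$.

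\begin{lem}
\label{lem-large}
Let $E\subset\R^d$ be bounded, with $|E|>0$. There is $\rho>0$ such that, for
every finite separated set $F$, the space $\ell^2(F)$ has a subspace of
dimension at least $\rho\,\#F$ on which
\[
\int_E|p_c|^2\geq\tfrac12|E|\,\|c\|^2 .
\]
\end{lem}

\begin{proof}
The positive quadratic form $\int_E|p_c|^2$ has trace $|E|\,\#F$. Choose a
Schwartz function $\omega\geq0$ with $\omega\geq1$ on $E$. Then
\[
\int_E|p_c|^2\leq\sum_{a,a'\in F}|c_a||c_{a'}||\widehat\omega(a-a')|
\leq C_E\|c\|^2,
\]
where $C_E$ does not depend on $F$, because $F$ is separated. The eigenvalues
below $|E|/2$ contribute at most half of the trace. Hence at least
$|E|\,\#F/(2C_E)$ eigenvalues are $|E|/2$ or more.
\end{proof}

\begin{lem}
\label{lem-small}
Let $E\subset\R^d$ be compact, with $|E|<\eta$. There is $\ell>0$ such that the
following holds for all sufficiently large $T$. If a finite set $F$ lies in a
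cube of side $T$, then $\ell^2(F)$ has a subspace of codimension at most
$10^d\eta T^d$ on which
\[
|p_c(x)|\leq 2^{\,d-9\ell T}(\#F)^{1/2}\|c\|\qquad\text{for all }x\in E.
\]
\end{lem}

\begin{proof}
Cover $E$ by $J$ cubes of a common side $\ell$, with $J\ell^d<\eta$. Put
$k=\lceil9\ell T\rceil$, and let $T$ be so large that $k\leq10\ell T$. Let
$a_0$ be the centre of the cube containing $F$. For the centre $x_0$ of each
covering cube, impose the conditions
\begin{equation}
\label{eq-moments}
\sum_{a\in F}c_a\,e_{-a}(x_0)\,(a-a_0)^\nu=0,\qquad
\nu\in\{0,\dots,k-1\}^d .
\end{equation}
Their total number is $Jk^d\leq10^d\eta T^d$.

For $x$ in the cube centred at $x_0$ we have
\[
|p_c(x)|=\Big|\sum_{a\in F}c_a\,e_{-a}(x_0)\prod_{j=1}^de^{-it_j}\Big|,
\qquad t_j=2\pi(a-a_0)_j(x-x_0)_j ,
\]
and $|t_j|\leq\pi\ell T/2$. The Taylor polynomial of degree $k-1$ of
$e^{-it_j}$ approximates it with error at most
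$|t_j|^k/k!\leq(e\pi/18)^k\leq2^{-k}$. Replacing all $d$ factors by their
Taylor polynomials changes the product by at most
$(1+2^{-k})^d-1\leq2^{d-k}$, and makes the sum vanish by \eqref{eq-moments}.
Therefore $|p_c(x)|\leq2^{d-k}\sum_a|c_a|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-density}]
Suppose that the conclusion fails. Then there are $\sigma,D>0$ such that, for
arbitrarily large $T$, some cube of side $T$ contains a set $F\subset A$ with
\[
\sigma T^d\leq\#F\leq DT^d .
\]
Let $\Omega$ be the reflection of this cube in the origin. For every
$c\in\ell^2(F)$,
\begin{equation}
\label{eq-vanish}
\widehat{fp_c}(\xi)=\sum_{a\in F}c_a\widehat f(\xi+a)=0
\qquad\text{for }\xi\in B .
\end{equation}

\medskip
\noindent{\bf Splitting the function.}
None of the sets and constants chosen in this step depends on $T$ or $F$.
Take $t>0$ and a bounded set $E_0$ of positive measure on which
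$t\leq|f|\leq1/t$. Let $\rho$ be given by Lemma~\ref{lem-large} for $E_0$, and
put $\beta=\rho\sigma$ and $\eta=10^{-d}\beta/4$.

Since $|S(f)|<\infty$, we can choose $R$ so that the set
\[
E_1=\{x\in S(f):|x|\leq R,\ |f(x)|\leq R\}
\]
contains $E_0$ and satisfies $|S(f)\setminus E_1|<\eta$. Let $\kappa$ be the
constant in \eqref{eq-ls} for $B$ and $R$, and define $\theta$ by
\[
4\theta=\kappa\, t\,(|E_0|/2)^{1/2}.
\]
By inner regularity there is a compact set $E_2\subset S(f)\setminus E_1$ such
that the functions
\[
f_1=f\mathbf 1_{E_1},\qquad f_2=f\mathbf 1_{E_2},\qquad f_3=f-f_1-f_2
\]
satisfy
\begin{equation}
\label{eq-tail}
D^{1/2}\|f_3\|_1\leq\beta\theta/4 .
\end{equation}

\medskip
\noindent{\bf A large subspace.}
The function $f_1p_c$ is bounded and vanishes for $|x|>R$. By
Lemma~\ref{lem-large} and \eqref{eq-ls}, there is a subspace
$V\subset\ell^2(F)$ with $\dim V\geq\beta T^d$ on which
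$\|\widehat{f_1p_c}\|_{L^2(B)}\geq4\theta\|c\|$. We split $B$ into
$B\setminus\Omega$ and $B\cap\Omega$, and use \eqref{eq-vanish} on the second
part. This gives, for $c\in V$,
\begin{equation}
\label{eq-three}
4\theta\|c\|\leq
\|\widehat{f_1p_c}\|_{L^2(\R^d\setminus\Omega)}
+\|\widehat{f_2p_c}\|_{L^2(\Omega)}
+\|\widehat{f_3p_c}\|_{L^2(\Omega)} .
\end{equation}
Denote the three linear maps of $c$ on the right by $Y_1,Y_2,Y_3$.

\medskip
\noindent{\bf Three subspaces of small codimension.}
First,
\[
\|Y_1\|_{\mathrm{HS}}^2
=\sum_{a\in F}\int_{\R^d\setminus\Omega}|\widehat{f_1}(\xi+a)|^2\,d\xi .
\]
As $F$ is separated, only $O(T^{d-1/2})$ of the points $-a$ lie within
$\sqrt T$ of the boundary of $\Omega$. Each of them contributes at most
$\|f_1\|_2^2$, and each of the others contributes at most
$\int_{|\xi|\geq\sqrt T}|\widehat{f_1}|^2=o(1)$. So
$\|Y_1\|_{\mathrm{HS}}^2=o(T^d)$. By Lemma~\ref{lem-singular},
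$\|Y_1c\|\leq\theta\|c\|$ on a subspace of codimension $o(T^d)$.

Next, apply Lemma~\ref{lem-small} to $E_2$. On a subspace of codimension at
most $\beta T^d/4$ we obtain
\[
\|Y_2c\|\leq T^{d/2}\|f_2p_c\|_1
\leq D^{1/2}T^d\,2^{\,d-9\ell T}\|f\|_1\|c\| ,
\]
which is at most $\theta\|c\|$ when $T$ is large.

Finally, $Y_3=\int f_3(x)Z_x\,dx$, where $Z_x$ sends $c$ to the function
$p_c(x)e_{-x}$ in $L^2(\Omega)$. The map $Z_x$ has rank one and norm
$(\#F)^{1/2}T^{d/2}$. Thus \eqref{eq-tail} gives
\[
\|Y_3\|_{\mathrm{tr}}\leq D^{1/2}T^d\|f_3\|_1\leq\beta\theta T^d/4 .
\]
By Lemma~\ref{lem-singular}, $\|Y_3c\|\leq\theta\|c\|$ on a subspace of
codimension at most $\beta T^d/4$.

The three codimensions add up to at most $(\beta/2+o(1))T^d$, which is less
than $\dim V$ for large $T$. So some nonzero $c\in V$ lies in all three
subspaces. For this $c$, inequality \eqref{eq-three} gives
$4\theta\leq3\theta$, a contradiction.
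\end{proof}

\begin{cor}
\label{cor-bohr}
Every nonempty Bohr open subset of $\R^d$ is annihilating. In other words, the
spectrum of a nonzero integrable function with support of finite measure is
dense in the Bohr topology.
\end{cor}

\begin{proof}
Write $U(\varepsilon)=U(x_1,\dots,x_r;\varepsilon)$. Each $U(\varepsilon)$ is
relatively dense, since by compactness of the $r$-dimensional torus finitely
many of its translates cover $\R^d$. Suppose that $\widehat f$ vanishes on
$\xi_0+U(\varepsilon)$. The set $B=\xi_0+U(\varepsilon/2)$ contains a ball of
fixed radius about each point of $\xi_0+U(\varepsilon/4)$, so it is thick. A
maximal separated subset $A$ of $U(\varepsilon/2)$ is relatively dense, and
$A+B\subset\xi_0+U(\varepsilon)$. If $|S(f)|<\infty$, then
Theorem~\ref{thm-density} shows that $f=0$.
\end{proof}

\begin{cor}
\label{cor-translates}
Let $f\in L^1(\R^d)$ be nonzero, with $|S(f)|<\infty$, and let
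$x_1,x_2,\dots$ be any distinct points of $\R^d$. If $\sum_j|c_j|<\infty$ and
$\sum_jc_jf(\cdot-x_j)=0$, then every $c_j$ is zero.
\end{cor}

\begin{proof}
The function $\Phi=\sum_jc_je_{-x_j}$ satisfies $\Phi\widehat f=0$. It is a
uniform limit of trigonometric polynomials, so $S(\Phi)$ is Bohr open. By
Corollary~\ref{cor-bohr}, $\Phi=0$. Each $c_j$ is the mean value of
$\Phi e_{x_j}$, and therefore vanishes.
\end{proof}

\section{Random gaps}
\label{sec-random}

Let $\alpha$ be either $1$ or an irrational number greater than $1$, and let
$\Lambda=\{\lfloor n\alpha\rfloor:n\in\Z\}$. Thus $\Lambda$ is the integer
lattice or a Beatty sequence. Let $a,b>0$ with $a+b\leq1/4$, and let $X_m$,
$m\in\Lambda$, be independent and uniformly distributed in $[-b,b]$. The set
\[
G=\bigcup_{m\in\Lambda}(m+X_m-a,\ m+X_m+a)
\]
is a relatively dense union of disjoint intervals of length $2a$. In
particular, it is thick for every choice of the $X_m$.

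\begin{thm}
\label{thm-random}
If $b<a$, then $G$ is annihilating for every choice of the $X_m$. If $b>a$,
then almost surely $\R\setminus G$ is rich, and so $G$ is not annihilating.
\end{thm}

\begin{proof}
\noindent{\bf Case $b<a$.}
Put $r=a-b<1/4$, so that $G\supset\Lambda+(-r,r)$. By
Corollary~\ref{cor-bohr}, it is enough to find a nonempty Bohr open set inside
$\Lambda+(-r,r)$. For $\alpha=1$ this set is itself Bohr open. For irrational
$\alpha$, consider the Bohr open set
\[
\{\xi:\dist(\xi,\Z)<r,\ \ \dist(\xi+\tfrac12,\alpha\Z)<\tfrac14\}.
\]
It is nonempty because the integers are dense modulo $\alpha$. If $\xi$ belongs
to it, choose integers $m$ and $n$ with $|\xi-m|<r$ and
$|\xi+\frac12-n\alpha|<\frac14$. Then $|m+\frac12-n\alpha|<\frac12$, so
$m=\lfloor n\alpha\rfloor\in\Lambda$, as required.

\medskip
\noindent{\bf Case $b>a$.}
Put $\delta=(b-a)/2<1/8$. Let $y\in\R$, and let $m=\lfloor y+\frac12\rfloor$.
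The only interval of $G$ that can meet $[y-\delta,y+\delta]$ is the one indexed
by $m$, if there is one. It does not meet it when $y\geq m$ and
$X_m<-a-\delta$, or when $y<m$ and $X_m>a+\delta$. So the event
\[
[y-\delta,y+\delta]\cap G=\emptyset
\]
has probability at least $p=\delta/(2b)$, and depends on no variable other
than $X_m$.

Fix $\xi\in\delta\Z$ and $K\geq1$, and let $N_j=(K+1)^j$. The integers $kN_j$
with $0<|k|\leq K$ and $j\geq1$ are all distinct. Hence the events
\[
\xi+kN_j+[-\delta,\delta]\subset\R\setminus G\quad\text{for all }0<|k|\leq K
\]
are independent for $j=1,2,\dots$, and each has probability at least $p^{2K}$.
Almost surely one of them occurs. There are countably many pairs $(\xi,K)$, so
$\R\setminus G$ is almost surely rich, and Theorem~\ref{thm-correction} applies.
\end{proof}

\begin{rem}
For irrational $\alpha$, the first case cannot be reduced to periodic gaps.
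Indeed, $G$ lies within $1/4$ of the integers, so an infinite arithmetic
progression in $G$ must have rational difference. It would then produce an
infinite arithmetic progression in $\Lambda$. This is impossible, since such a
progression is dense modulo $\alpha$ and $\Lambda$ is not.
\end{rem}

Independence is not essential in the second case, and the set available for
the spectrum need not be large.

\begin{cor}
\label{cor-mixing}
Let $(\tau_t)_{t\in\R}$ be a measure preserving flow on a probability space
$(X,\mu)$, with $\tau_1$ weakly mixing. Let $\mu(E)>0$ and $0<\delta\leq1$.
Then for almost every $x\in X$ the set
\[
Q(x)=\{t:\tau_tx\in E\}+[-\delta,\delta]
\]
contains the spectrum of a nonzero continuous integrable function with support
of finite measure.
\end{cor}

\begin{proof}
We use Furstenberg's theorem on weak mixing of all orders, in the form given
in \cite{ber}. If $\tau$ is invertible and weakly mixing, $k_1,\dots,k_s$ are
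distinct nonzero integers, and $h_1,\dots,h_s$ are bounded, then
\[
\frac1M\sum_{N=1}^M\prod_{i=1}^s h_i\circ\tau^{k_iN}\longrightarrow
\prod_{i=1}^s\int h_i\,d\mu\qquad\text{in }L^2(\mu).
\]
Take $\tau=\tau_1$, every $h_i=\mathbf 1_E$, and the integers
$\pm1,\dots,\pm K$. The limit is a positive constant. So for almost every $x$
there is $N\geq1$ with $\tau_{kN}x\in E$ for all $0<|k|\leq K$. The same holds
with $\tau_\xi x$ in place of $x$, simultaneously for all $\xi\in\delta\Z$ and
all $K$. Thus $Q(x)$ is rich, and Theorem~\ref{thm-correction} applies.
\end{proof}

\begin{rem}
Our results leave the borderline case $b=a$ of Theorem~\ref{thm-random}
undecided. We have also not determined whether gaps with polynomial structure
are annihilating. The simplest example is the union of the intervals
$(m-\frac14,m+\frac14)$ over the integers $m$ with
$\dist(m^2\sqrt2,\Z)<\frac1{10}$.
\end{rem}

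\end{document}
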